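\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conjecture}{Conjecture}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{claim}{Claim}[section]
\numberwithin{equation}{section}
\newcommand{\T}{\mathrm{T}}

\title{A local spectral Tur\'an theorem for all positive eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $c(e)$ be the largest order of a clique through an edge $e$ of a graph $G$. Liu and Ning
proved that $\lambda_1^2\le 2\sum_{e}\frac{c(e)-1}{c(e)}$, and Shaik recently showed that
$\lambda_2^2$ can be added on the left when $G$ is not complete. We show that a fixed share of the
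whole positive spectrum can be added:
\[
\lambda_1^2+\frac15\sum_{i\ge2,\ \lambda_i>0}\lambda_i^2\le 2\sum_{e\in E(G)}\frac{c(e)-1}{c(e)}.
\]
The inequality holds for weighted graphs as well, and we determine the unweighted extremal graphs.
It does not contain Shaik's inequality, but for almost all $n$-vertex graphs it is sharper by
$(1/40+o(1))n^2$. If every $c(e)$ is replaced by the clique number $\omega$, the constant $1/5$
can be raised to $(\omega-1)/(2\omega)$. Finally, we disprove the conjecture of Elphick, Linz and
Wocjan that the squares of up to $\omega$ positive eigenvalues can be added in full. It fails for
every large $\omega$, even for graphs with a bounded number of positive eigenvalues.
\end{abstract}

\section{Notation}

Graphs are finite and simple. We write $m$, $\omega$, $\alpha$ and $\chi$ for the size, clique
number, independence number and chromatic number of a graph $G$, and $A(G)$ for its adjacency
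matrix. For an edge $e$, let $c(e)$ be the maximum order of a clique containing $e$. The set of
common neighbors of a vertex set $K$ is $N(K)$, and the closed neighborhood of a vertex $v$ is
$N[v]$. A \emph{weighting} of $G$ is a symmetric nonnegative matrix $B$, indexed by $V(G)$, such
that $B_{uv}=0$ unless $uv\in E(G)$.

Let $M$ be a real symmetric matrix with eigenvalues $\lambda_1(M)\ge\lambda_2(M)\ge\cdots$, of
which $n^+(M)$ are positive. Put
\[
s^+(M)=\sum_{\lambda_i>0}\lambda_i^2,\qquad s^-(M)=\sum_{\lambda_i<0}\lambda_i^2,\qquad
\tau(M)=\sum_{i\ge2,\ \lambda_i>0}\lambda_i^2 .
\]
When $M=A(G)$ we write $G$ for the argument or omit it. Thus $2m=\lambda_1^2+\tau+s^-$.

The Frobenius inner product and norm are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$, the all-ones
matrix is $J$, and $M\preceq M'$ means that $M'-M$ is positive semidefinite. Let $M_+$ be obtained
from the spectral decomposition of $M$ by discarding the negative eigenvalues. Since
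$M\preceq M_+$ and $\|M_+-P\|^2\ge0$, we have
\begin{equation}\label{eq:var}
s^+(M)=\|M_+\|^2\ge 2\langle M,P\rangle-\|P\|^2\qquad\text{for all } P\succeq0 .
\end{equation}
By Weyl's inequalities,
\begin{equation}\label{eq:mono}
M\preceq M'\quad\Longrightarrow\quad s^+(M)\le s^+(M')\le\|M'\|^2 .
\end{equation}

\section{A brief introduction to spectral bounds on the clique number}

Nikiforov \cite{Nik} proved in 2002 that $\lambda_1^2\le2(1-1/\omega)m$. For a graph with at least
one edge, this can be written as
\begin{equation}\label{eq:nik}
\omega\ge1+\frac{\lambda_1^2}{s^-+\tau}.
\end{equation}
Liu and Ning replaced the clique number by a quantity attached to each edge.

\begin{theorem}[Liu and Ning \cite{LN}]\label{thm:LN}
Every graph $G$ with at least one edge satisfies
\[
\lambda_1^2\le R(G):=2\sum_{e\in E(G)}\frac{c(e)-1}{c(e)} .
\]
Equality holds exactly when $G$, apart from isolated vertices, is a complete bipartite graph or a
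regular complete multipartite graph.
\end{theorem}

This theorem was later extended to weighted graphs \cite{LN2} and to walks \cite{LSWW}. Both
extensions concern the spectral radius alone.

A second line of work asks how many further eigenvalues such bounds can accommodate. Bollob\'as and
Nikiforov \cite{BN} conjectured that $\lambda_1^2+\lambda_2^2\le2(1-1/\omega)m$ for non-complete
graphs, and Coutinho, Liu, Spier, Tang and Zhang \cite{CLSTZ} proved this in 2026. Its local form,
conjectured by Kannan, Kumar and Pragada \cite{KKP}, was then established by Shaik.

\begin{theorem}[Shaik \cite{Shaik}; see also \cite{ZY}]\label{thm:Shaik}
Every non-complete graph $G$ satisfies $\lambda_1^2+\lambda_2^2\le R(G)$.
\end{theorem}

Zhang and Yuan \cite{ZY} found the cases of equality. To our knowledge, Theorem \ref{thm:Shaik} is
the strongest bound of this form so far, and no bound by $R(G)$, or even by $2(1-1/\omega)m$, valid
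for all graphs has included a third eigenvalue. All positive eigenvalues do appear in two related
results, with other parameters. Ando and Lin \cite{AL} proved $\chi\ge1+s^+/s^-$. Liu, Tang and
Zhang \cite{LTZ} proved $\sqrt{s^+}\le(1-1/\omega)n$ for graphs of order $n$, and a vertex-local
version followed in \cite{JKPR}.

In Section \ref{sec:main} we bring all positive eigenvalues into Theorem \ref{thm:LN}, with a
constant weight. In Section \ref{sec:ELW} we show that full weight is impossible even for a bounded
number of eigenvalues, however large the clique number is.

\section{A local spectral Tur\'an theorem for all positive eigenvalues}\label{sec:main}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $G$ be a graph with at least one edge. Every weighting $B$ of $G$ satisfies
\begin{equation}\label{eq:main}
\lambda_1(B)^2+\frac15\,\tau(B)\le2\sum_{uv\in E(G)}\frac{c(uv)-1}{c(uv)}\,B_{uv}^2 .
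\end{equation}
In particular, $\lambda_1^2+\tau/5\le R(G)$, with equality exactly when $G$, apart from isolated
vertices, is a complete bipartite graph or a regular complete multipartite graph.
\end{theorem}

The same method gives a larger constant in Nikiforov's inequality.

\begin{theorem}\label{thm:global}
Let $G$ be a graph with clique number $\omega\ge2$. Every weighting $B$ of $G$ satisfies
\[
\lambda_1(B)^2+\frac{\omega-1}{2\omega}\,\tau(B)\le\Big(1-\frac1\omega\Big)\|B\|^2 .
\]
For $B=A(G)$ this says that
\begin{equation}\label{eq:half}
\omega\ge1+\frac{\lambda_1^2}{s^-+\tau/2}.
\end{equation}
\end{theorem}

We first pass to a worst weighting, in the spirit of Motzkin and Straus \cite{MS}. It satisfies two
identities at every vertex, and we sum these over a maximum clique. Separating the vertices that
miss one vertex of the clique from those that miss at least two is an idea of Fajtlowicz
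\cite{Faj}, and averaging over all maximum cliques follows Molloy and Reed
\cite[Chapter 21]{MR}. Both were used in the complementary setting of independent sets.\footnote{We
recall that Abiad, Kumar and Pragada used a Motzkin--Straus-type argument for a local form of
Fajtlowicz's bound, but we have not been able to confirm the reference.} Here the averaging turns
the one remaining error term into a positive semidefinite form.

For the next two lemmas, fix $0<\theta<1/2$ and a number $a_{uv}=a_{vu}\in(0,2]$ for each edge $uv$
of $G$. Assume that some weighting of $G$ violates the inequality
\begin{equation}\label{eq:general}
\Phi(B):=\lambda_1(B)^2+\theta\,\tau(B)\le Q(B):=2\sum_{uv\in E(G)}\frac{B_{uv}^2}{a_{uv}} .
\end{equation}

\begin{lemma}\label{lem:extremal}
There are a subgraph $H$ of $G$ with at least one edge, positive numbers $p_v$ for $v\in V(H)$, and
symmetric matrices $(\gamma_{uv})$ and $Y\succeq0$ indexed by $V(H)$, with the following
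properties. We have $0<\gamma_{uv}<a_{uv}$ if $uv\in E(H)$, and $\gamma_{uv}=0$ otherwise.
Moreover, for every $u\in V(H)$,
\begin{equation}\label{eq:rows}
\sum_{v\in V(H)}p_vY_{uv}=0,\qquad
\sum_{v\in V(H)}p_v\Big(1+\theta Y_{uv}^2-\gamma_{uv}(1+\theta Y_{uv})^2\Big)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Both $\Phi$ and $Q$ are continuous and homogeneous of degree two. Hence $\Phi/Q$ attains its
maximum $\Lambda$ at some nonzero weighting $B$, and $\Lambda>1$ by assumption. Put
$\lambda=\lambda_1(B)>0$. In the graph formed by the positive entries of $B$, choose a component $H$
whose principal submatrix has largest eigenvalue $\lambda$. Let $\bm x$ be the positive unit Perron
vector of this submatrix, extended by zeros, and set
\[
X=B_+-\lambda\bm x\bm x^\T,\qquad
W=\lambda\bm x\bm x^\T+\theta X=(1-\theta)\lambda\bm x\bm x^\T+\theta B_+ .
\]
Then $X\succeq0$, $X\bm x=\bm0$ and $BX=X^2$. Also $X_{uv}=0$ when $u\in V(H)$ and $v\notin V(H)$,
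since $B_+$ inherits the block structure of $B$.

For every weighting $B'$ we have $\Phi(B')=(1-\theta)\lambda_1(B')^2+\theta s^+(B')$ and
\[
\lambda_1(B')^2\ge2\lambda\,\lambda_1(B')-\lambda^2\ge2\lambda\,\bm x^\T B'\bm x-\lambda^2 .
\]
Together with \eqref{eq:var} for $P=B_+$, this gives
\[
\Lambda Q(B')\ge\Phi(B')\ge2\langle B',W\rangle-\Phi(B),
\]
with equality throughout at $B'=B$. So $B$ minimizes $\Lambda Q(B')-2\langle B',W\rangle$ over all
weightings $B'$. If $uv\in E(H)$, then $B_{uv}>0$, and differentiating in this entry yields
$\Lambda B_{uv}=a_{uv}W_{uv}$. Define $\gamma_{uv}=a_{uv}/\Lambda$ for $uv\in E(H)$ and
$\gamma_{uv}=0$ otherwise. Then $B_{uv}=\gamma_{uv}W_{uv}$ for all $u,v\in V(H)$.

For $u\in V(H)$, the $(u,u)$-entry of the identity $BW=\lambda^2\bm x\bm x^\T+\theta X^2$ now reads
\begin{equation}\label{eq:diag}
\sum_{v\in V(H)}\gamma_{uv}W_{uv}^2=\lambda^2x_u^2+\theta\sum_{v\in V(H)}X_{uv}^2 .
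\end{equation}
For $u,v\in V(H)$, put $p_v=x_v^2$ and $Y_{uv}=X_{uv}/(\lambda x_ux_v)$. Then $Y\succeq0$,
$\sum_vp_v=1$ and $W_{uv}=\lambda x_ux_v(1+\theta Y_{uv})$. The first identity in \eqref{eq:rows}
is $X\bm x=\bm0$, and the second is \eqref{eq:diag} divided by $\lambda^2x_u^2$.
\end{proof}

Given $\beta\in(1,2]$, define for $0\le t\le2$
\[
g(t)=1-t-\frac{\theta(t-\beta)^2}{1-\theta t}
=1+\frac1\theta-2\beta-\frac{(1-\theta\beta)^2}{\theta(1-\theta t)} .
\]
The second expression shows that $g$ is strictly decreasing. Note that $g(0)=1-\theta\beta^2$ and
$g(\beta)=1-\beta$.

\begin{lemma}\label{lem:clique}
Let $H$ and $\gamma$ be as in Lemma \ref{lem:extremal}, let $r=\omega(H)$, and let
$\beta\in(1,2]$. Then $H$ has an $r$-clique $C$ and a vertex $v$ for which one of the following
holds, where $D$ is the set of neighbors of $v$ in $C$ in the graph $H$:
\begin{enumerate}
\item[\rm(i)] $|D|=r-1$ and $1+\sum_{u\in D}g(\gamma_{uv})\le0$;
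\item[\rm(ii)] $|D|\le r-2$ and $(r-|D|)\,g(0)+\sum_{u\in D}g(\gamma_{uv})<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
All cliques and neighborhoods in this proof are taken in $H$. Put
\begin{align*}
\psi_{uv}&=1+\theta Y_{uv}^2-\gamma_{uv}(1+\theta Y_{uv})^2+2\theta\beta Y_{uv}\\
&=1-\gamma_{uv}+2\theta(\beta-\gamma_{uv})Y_{uv}+\theta(1-\theta\gamma_{uv})Y_{uv}^2 .
\end{align*}
By \eqref{eq:rows}, $\sum_vp_v\psi_{uv}=0$ for every $u$. Minimizing the quadratic in $Y_{uv}$ gives
$\psi_{uv}\ge g(\gamma_{uv})$. If $\gamma_{uv}=0$, we also have
$\psi_{uv}\ge1+2\theta\beta Y_{uv}$.

Suppose that neither (i) nor (ii) ever occurs, and let $C$ be an $r$-clique. No vertex is adjacent
to all of $C$. Hence, for $w\in C$, the vertices $v$ with $D=C\setminus\{w\}$ are precisely those of
$N(C\setminus\{w\})$, and $w$ is one of them. For such a vertex $v$,
\[
\sum_{u\in C}\psi_{uv}\ge1+2\theta\beta Y_{wv}+\sum_{u\in D}g(\gamma_{uv})>2\theta\beta Y_{wv}.
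\]
Any vertex $v$ that lies in none of these sets has $|D|\le r-2$, and so
$\sum_{u\in C}\psi_{uv}\ge0$. Multiplying by $p_v$ and summing over all $v$, we get
\begin{equation}\label{eq:oneclique}
0=\sum_{u\in C}\sum_vp_v\psi_{uv}>2\theta\beta\sum_{w\in C}\ \sum_{v\in N(C\setminus\{w\})}p_vY_{wv}.
\end{equation}

Multiply \eqref{eq:oneclique} by $\prod_{u\in C}p_u$ and sum over all $r$-cliques $C$. The pairs
$(C,w)$ with $w\in C$ correspond bijectively to the pairs $(K,w)$ in which $K$ is an $(r-1)$-clique
and $w\in N(K)$. Therefore
\[
0>\sum_K\Big(\prod_{u\in K}p_u\Big)\sum_{w,v\in N(K)}p_wp_vY_{wv}.
\]
Each inner sum is nonnegative because $Y\succeq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\theta=1/5$ and $a_{uv}=c(uv)/(c(uv)-1)$, and suppose that \eqref{eq:general} fails. Let $H$
be given by Lemma \ref{lem:extremal}, and put $r=\omega(H)$ and $\beta=r/(r-1)$. Let $C$, $v$ and
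$D$ be given by Lemma \ref{lem:clique}, and write $j=|D|$. The set $D\cup\{v\}$ is a clique of $G$,
so each $u\in D$ has $c(uv)\ge j+1$. Hence
\begin{equation}\label{eq:local}
\gamma_{uv}<1+\frac1j\quad\text{and}\quad g(\gamma_{uv})>g\Big(1+\frac1j\Big)\qquad(u\in D).
\end{equation}

If $j=r-1$, then \eqref{eq:local} gives $1+\sum_{u\in D}g(\gamma_{uv})>1+(r-1)(1-\beta)=0$. This
rules out (i). The following claim and \eqref{eq:local} rule out (ii).

\begin{claim}\label{cl:numbers}
We have $g(0)>0$, and $(r-j)\,g(0)+j\,g(1+1/j)>0$ whenever $1\le j\le r-2$.
\end{claim}

\noindent\textit{Proof of Claim \ref{cl:numbers}}.
As $\beta\le2$, we have $g(0)=1-\beta^2/5\ge1/5$. Now let $1\le j\le r-2$. Then $\beta\le3/2$, so
$g(0)\ge11/20$. Substituting into the definition of $g$ gives
\[
j\,g\Big(1+\frac1j\Big)=-1-\frac{1}{4j-1}\Big(1-\frac{j}{r-1}\Big)^2 .
\]
If $r-j=2$, the square equals $(r-1)^{-2}\le1/4$, and the expression in the claim is at least
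$\frac{11}{10}-1-\frac1{12}=\frac1{60}$. If $r-j\ge3$, it is at least
$\frac{33}{20}-1-\frac13>0$.
\hfill$\diamondsuit$\par\medskip

This contradiction proves \eqref{eq:main}.

For the case of equality, note that (i) was excluded for every $\theta<1/2$. For a fixed graph $G$,
Claim \ref{cl:numbers} consists of finitely many strict inequalities, since $r\le\omega(G)$, and
they depend continuously on $\theta$. So the same proof gives $\lambda_1^2+\theta\tau\le R(G)$ for
some $\theta>1/5$. Thus $\lambda_1^2+\tau/5=R(G)$ forces $\tau=0$ and $\lambda_1^2=R(G)$, and $G$ is
one of the extremal graphs of Theorem \ref{thm:LN}. Conversely, those graphs have
$\lambda_1^2=R(G)$, so they attain equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Take $\beta=\omega/(\omega-1)$, $\theta=1/(2\beta)$, and $a_{uv}=\beta$ for all edges. If
\eqref{eq:general} fails, let $H$, $r$, $C$, $v$ and $D$ be given by the two lemmas. Here
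$2\le r\le\omega$ and $g(0)=1-\beta/2\ge0$. Also $g(\gamma_{uv})>g(\beta)=-1/(\omega-1)$ for
$u\in D$. The expression in (i) therefore exceeds $1-(r-1)/(\omega-1)\ge0$. The expression in (ii)
is at least
\[
2g(0)-\frac{\omega-2}{\omega-1}=2-\frac{\omega}{\omega-1}-\frac{\omega-2}{\omega-1}=0 .
\]
So neither case can occur, and \eqref{eq:general} holds. Inequality \eqref{eq:half} follows from
$2m=\lambda_1^2+\tau+s^-$.
\end{proof}

Theorem \ref{thm:main} contains Theorem \ref{thm:LN} and is strictly stronger whenever
$\lambda_2>0$. For a graph with $\lambda_2>0$, it is stronger than Theorem \ref{thm:Shaik} exactly
when $\tau>5\lambda_2^2$. It does not imply Theorem \ref{thm:Shaik} when $\tau<5\lambda_2^2$. The
first situation is the typical one.

\begin{example}
With probability tending to one, the random graph $G(n,1/2)$ has $\lambda_1=(1/2+o(1))n$ and
$\lambda_2=O(\sqrt n)$ \cite{FK}, and $s^+=(3/8+o(1))n^2$ \cite{EL}. So for almost all graphs,
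Theorem \ref{thm:Shaik} lowers the bound $R(G)$ on $\lambda_1^2$ by $O(n)$, whereas Theorem
\ref{thm:main} lowers it by $(1/40+o(1))n^2$.
\end{example}

The gain persists for graphs that nearly attain the bound of Theorem \ref{thm:LN}.

\begin{example}
Let $G$ be the join of $k$ copies of $C_5$. Then $\lambda_1=5k-3$, and the only other positive
eigenvalue is $(\sqrt5-1)/2$, with multiplicity $2k$. Every edge has $c(e)=2k$, so
\[
R(G)-\lambda_1^2=\frac{5k-3}{2},\qquad \lambda_2^2=\frac{3-\sqrt5}{2},\qquad
\frac\tau5=\frac{3-\sqrt5}{5}\,k .
\]
The gap in Theorem \ref{thm:LN} has order $\sqrt m$. Theorem \ref{thm:Shaik} accounts for a bounded
part of it, while Theorem \ref{thm:main} accounts for a fixed proportion.
\end{example}

\section{Disproof of a conjecture of Elphick, Linz and Wocjan}\label{sec:ELW}

The following extension of the Bollob\'as--Nikiforov inequality predicts that more eigenvalues can
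be added with full weight as the clique number grows.

\begin{conjecture}[{Elphick, Linz and Wocjan \cite[Conjecture 2]{ELW}}]\label{conj:ELW}
Let $G$ be a graph with at least one edge, and let $\ell=\min\{n^+,\omega\}$. Then
$\lambda_1^2+\cdots+\lambda_\ell^2\le2(1-1/\omega)m$.
\end{conjecture}

\begin{theorem}\label{thm:counter}
There is an absolute constant $n_0$ such that, for every sufficiently large integer $\omega$, some
graph $G$ with clique number $\omega$ satisfies
\[
n^+\le n_0,\qquad s^+>2\Big(1-\frac1\omega\Big)m\qquad\text{and}\qquad\lambda_1^2>(\omega-1)s^- .
\]
\end{theorem}

For $\omega\ge n_0$ these graphs have $\ell=n^+$, so Conjecture \ref{conj:ELW} is false. It remains
false if $\omega$ is replaced in the definition of $\ell$ by any function of $\omega$ tending to
infinity. The last inequality shows that the term $\tau/2$ cannot be dropped from \eqref{eq:half}.
We have not tried to make the examples small.

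We need one auxiliary graph. It is built from generalized quadrangles, which Zhang \cite{Zhang}
used to obtain graphs with small $s^+$. The random overlay of several copies, and the count of
independent sets in Claim \ref{cl:alpha}, follow Alon and R\"odl \cite{AR}.

\begin{lemma}\label{lem:F}
There is a graph $F$ with at least one edge whose order $\nu$ satisfies
\[
s^+\big(A(F)+I\big)<\frac{\nu^2}{2\alpha(F)+2}.
\]
\end{lemma}

\begin{proof}
Let $q$ be a large prime power, and let $\Gamma$ be the collinearity graph of a generalized
quadrangle of order $(q,q^2)$. This is a connected regular graph of order $\nu=(q+1)(q^3+1)$ and
degree $q^3+q$, whose other eigenvalues are $q-1$ and $-q^2-1$; see \cite{BV}. Put
$L=A(\Gamma)+I$ and $\delta=(q^3+q+1)/\nu$. Then
\begin{equation}\label{eq:GQ}
q^4\le\nu\le2q^4,\qquad\frac1{2q}\le\delta\le\frac1q,
\end{equation}
and the eigenvalues of $L-\delta J$ are $0$, $q$ and $-q^2$.

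Let $\Gamma_1,\dots,\Gamma_9$ be copies of $\Gamma$ on the same vertex set, obtained from
independent uniformly random permutations. Let $F$ be their union.

\begin{claim}\label{cl:splus}
With probability at least $3/4$, we have $s^+(A(F)+I)\le(36\nu/q)^2$.
\end{claim}

\noindent\textit{Proof of Claim \ref{cl:splus}}.
Put $Z=\sum_iA(\Gamma_i)-A(F)$. Since $A(\Gamma_i)+I\preceq\delta J+qI$ for each $i$, we have
$A(F)+I\preceq9\delta J+9qI-Z$. By \eqref{eq:mono} and \eqref{eq:GQ},
\[
\sqrt{s^+(A(F)+I)}\le9\delta\nu+9q\sqrt\nu+\|Z\|\le\frac{18\nu}{q}+\|Z\| .
\]
The diagonal of $Z$ is zero. For $u\ne v$, the number $\xi$ of copies containing the edge $uv$ is
binomial with nine trials and success probability $(q^3+q)/(\nu-1)\le1/q$. As
$Z_{uv}^2\le\xi(\xi-1)$, we get $\mathbb E\|Z\|^2\le72\nu^2/q^2$. By Markov's inequality,
$\|Z\|\le18\nu/q$ with probability at least $3/4$.
\hfill$\diamondsuit$\par\medskip

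\begin{claim}\label{cl:alpha}
Let $h=\lceil4q\ln\nu\rceil+1$. With probability tending to one as $q\to\infty$, we have
$\alpha(F)<2h$.
\end{claim}

\noindent\textit{Proof of Claim \ref{cl:alpha}}.
For a nonempty set $U\subseteq V(\Gamma)$, let $U^*$ consist of those $v\in U$ for which
$|N[v]\cap U|<\delta|U|/2$ in $\Gamma$. If $\bm1_U$ is the indicator vector of $U$, then
\[
|U^*|\Big(\frac{\delta|U|}{2}\Big)^2\le\|(L-\delta J)\bm1_U\|^2\le q^4|U| .
\]
Hence $|U^*|^2\le|U^*||U|\le16q^6$, and so $|U^*|\le4\nu/q$.

Consider a sequence $v_1,\dots,v_{2h}$ of distinct, pairwise nonadjacent vertices of $\Gamma$. Put
$U_i=V(\Gamma)\setminus\bigcup_{j<i}N[v_j]$, so that $v_i\in U_i$. If $v_i\notin U_i^*$, then
$|U_{i+1}|\le e^{-1/(4q)}|U_i|$. Since $U_1,\dots,U_{2h}$ are nonempty, this happens for at most
$4q\ln\nu+1\le h$ indices. Thus $v_i\in U_i^*$ for at least $h$ indices.

Choose the set of these indices first, and then the vertices in order. This shows that there are at
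most $2^{2h}\nu^{2h}(4/q)^h$ such sequences. For large $q$ there are at least $(\nu/2)^{2h}$
sequences of $2h$ distinct vertices. So a fixed set of $2h$ vertices is independent in $\Gamma_i$
with probability at most $(64/q)^h$. The nine copies are independent, and hence
\[
\mathbb P\big(\alpha(F)\ge2h\big)\le\nu^{2h}\Big(\frac{64}q\Big)^{9h}
\le\Big(\frac{4\cdot64^9}{q}\Big)^h\longrightarrow0 .\tag*{$\diamondsuit$}
\]

For large $q$, some $F$ satisfies both claims. For this graph,
\[
\big(2\alpha(F)+2\big)\,s^+\big(A(F)+I\big)\le4h\Big(\frac{36\nu}q\Big)^2
=O\Big(\frac{\ln q}{q}\Big)\nu^2,
\]
which is less than $\nu^2$ when $q$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Fix $F$ as in Lemma \ref{lem:F}. Write $\alpha=\alpha(F)$ and $k=\lfloor\nu/(\alpha+1)\rfloor$.
Since $\alpha<\nu$, we have $k\ge\nu/(2\alpha+2)$. For $\omega>\alpha$, put $t=\omega-\alpha$, and
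let $G$ be the complement of the disjoint union of $F$ and $t$ copies of $K_k$. Then $G$ has clique
number $\omega$, and $A(G)=J-M$, where $M$ is block diagonal with one block $A(F)+I$ and $t$
all-ones blocks of order $k$.

All negative eigenvalues of $M$ come from its first block. As $J$ has rank one,
$\lambda_{i+1}(G)\le\lambda_i(-M)$. It follows that
\begin{equation}\label{eq:bounded}
n^+(G)\le n_0:=\nu+1\qquad\text{and}\qquad\tau(G)\le s^-\big(A(F)+I\big)\le\nu^2 .
\end{equation}
Since $-A(G)\preceq M$, \eqref{eq:mono} gives
\begin{equation}\label{eq:sminus}
s^-(G)\le s^+(M)=tk^2+s^+\big(A(F)+I\big).
\end{equation}

On the other hand, $2m=(tk+\nu)^2-tk^2-\|A(F)+I\|^2$. Here $F$ and $k$ are fixed, so as
$t\to\infty$,
\begin{equation}\label{eq:size}
\frac{2m}{\omega}=\frac{2m}{t+\alpha}=tk^2+2k\nu-(\alpha+1)k^2+O(1/t).
\end{equation}
By the choice of $k$ and $F$,
\[
2k\nu-(\alpha+1)k^2\ge k\nu\ge\frac{\nu^2}{2\alpha+2}>s^+\big(A(F)+I\big).
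\]
Comparing \eqref{eq:sminus} with \eqref{eq:size}, we find a fixed $\varepsilon>0$ such that
$s^-(G)\le2m/\omega-\varepsilon$ for all large $\omega$. Therefore
$s^+=2m-s^->2(1-1/\omega)m$. Finally, by \eqref{eq:bounded},
\[
\lambda_1^2=2m-s^--\tau\ge(\omega-1)s^-+\varepsilon\omega-\nu^2>(\omega-1)s^-
\]
for all large $\omega$.
\end{proof}

\section{Concluding remarks}

Let $\theta^*$ be the largest constant such that $\lambda_1^2+\theta^*\tau\le R(G)$ for every graph
$G$. We have not determined $\theta^*$, but
\[
\frac15\le\theta^*\le\frac{25}{32}.
\]
The lower bound is Theorem \ref{thm:main}. For the upper bound, let $G$ be the tensor product of the
graph $\Gamma$ from Section \ref{sec:ELW} with the Higman--Sims graph. The latter is triangle-free,
with spectrum $22^1,2^{77},(-8)^{22}$ \cite{BV}, so its $s^-$ is $16/25$ of twice its size. The
graph $\Gamma$ has $s^+=O(q^6)$ and $\Theta(q^7)$ edges. The eigenvalues of $G$ are the products of
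those of its factors, so $s^+(G)\ge(32/25-o(1))m$ and $\lambda_1^2=o(m)$ as $q\to\infty$. Since $G$
is triangle-free, $R(G)=m$, and the bound follows.

Theorems \ref{thm:Shaik} and \ref{thm:global} suggest the following replacement for Conjecture
\ref{conj:ELW}.

\begin{conjecture}
Every non-complete graph $G$ satisfies
\[
\lambda_1^2+\lambda_2^2+\frac12\sum_{i\ge3,\ \lambda_i>0}\lambda_i^2\le R(G).
\]
\end{conjecture}

This would contain Theorem \ref{thm:Shaik} and the unweighted case of Theorem \ref{thm:main}.
Through $2m\le n\lambda_1$ it would also give the inequality $\sqrt{s^+}\le(1-1/\omega)n$ of
\cite{LTZ}. We do not know a proof even with $1/2$ replaced by a smaller positive constant.

\end{document}
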